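# All Hamiltonian spacetime flows for initial data with Kerr-de Sitter ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the spacetime flows which are Hamiltonian on the space of vacuum initial data with any finite number of asymptotically Kerr-de Sitter ends, in every space dimension $n\ge3$. The vector field may depend on the data in an arbitrary way. We show that the Hamiltonians are, locally, exactly the smooth functions of the masses and angular momenta of the ends. This holds near every initial data set, including those with symmetries or with vanishing angular momenta.

## 1 Introduction

Vacuum initial data with a positive cosmological constant can have cylindrical ends, along which they approach a periodic slice of a Schwarzschild-de Sitter or Kerr-de Sitter spacetime [7, 8]. Such an end has no distinguished time translation, and hence no distinguished energy. Chruściel, Jezierski and Kijowski asked which vector fields define an energy at all. After treating the non-rotating case in [5], they considered in [6] three-dimensional data with one end and rotation parameter $a\neq0$, and vector fields satisfying

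$$X\to\chi\sqrt{\Xi}\,\partial_t+\beta\,\partial_\varphi\tag{1.1}$$

in Boyer-Lindquist coordinates, where $\Xi=1+a^2\Lambda/3$. Here $\chi$ and $\beta$ are assumed to be functions of $E=m\Xi^{-3/2}$ and $J=ma\Xi^{-2}$. Their main theorem says that $X$ is Hamiltonian if and only if

$$\partial_J\chi+\partial_E\beta=0.\tag{1.2}$$

Related integrability conditions on finite-dimensional families of exact solutions were obtained by Hajian and Sheikh-Jabbari [13, 14]. The first law for the higher-dimensional Kerr-de Sitter metrics can be found in [11].

The space of initial data is infinite-dimensional, and (1.1) is a strong ansatz on it. Could a Hamiltonian vector field depend on other features of the data, or fail to be asymptotically Killing? What happens as $a$ passes through zero, or when there are several ends? Moreover, the necessity of (1.2) requires that $E$ and $J$ can be varied independently, a point which is not examined in [6].

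We answer these questions in Theorem 6.1, which is our main result. The only condition imposed on $X$ is that the evolution it generates be tangent to the phase space. We prove that $X$ then approaches, in each end, a time translation plus a rotation, which need not be a Killing vector. It is Hamiltonian near a given data set if and only if, up to Killing vectors of the data, these limits form the gradient of a smooth function of the masses $M_i$ and the angular momentum matrices $J_i\in\mathfrak{so}(n)$. In the setting of (1.1), the dependence of $\chi$ and $\beta$ on $E$ and $J$ alone thus becomes a conclusion.

We first construct the phase space and show that it is a manifold with a convergent symplectic form. This follows Bartnik's treatment of asymptotically flat data [3] (see also [4]). As in the singular Yamabe problem [19], the asymptotic parameters absorb the cokernel of the linearised equations.

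The main difficulty lies at data with Killing vectors. There the charge map $Q=(M_i,J_i)$ is not a submersion, and its level sets have conical singularities of the kind described in [2]. Even in finite dimensions, a smooth function which is constant on the level sets of a moment map need not be a smooth function of that map [16]. We exclude this behaviour in Theorem 5.1. The reason is that the lapse of $\partial_t$ changes sign along a periodic end, which makes the canonical energy [15] of every Killing vector indefinite. The idea of adjusting charges with high-frequency waves comes from the gluing constructions of [10, 17]. The use of regular zeros of a Hessian comes from control theory [1, Chapter 20].

Our asymptotic conditions are more specific than those of [6]. The models are the Boyer-Lindquist slices, and convergence is exponential, at an arbitrarily small rate. For $n=3,4$ all subextremal parameters are allowed. For $n\ge5$ we exclude a nowhere dense set of rapidly rotating ones, at which the charges fail to be local coordinates. As in [6], flows are understood infinitesimally.

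## 2 The variational formula

Let $n\geq 3$ and choose units with $\Lambda=n(n-1)/2$. Initial data are pairs $z=(g,P)$, with $P^{ij}=\sqrt g\,(K^{ij}-g^{ij}\operatorname{tr}K)$. A spacetime vector field along the initial surface is described by its lapse and shift, $X=(N,Y)$. The constraint map $\Phi$ is defined by

$$X\cdot\Phi(z)=N\left(\frac{|P|^2-\frac{(\operatorname{tr}P)^2}{n-1}}{\sqrt g}-\sqrt g\,(R_g-2\Lambda)\right)-2Y^kg_{ki}\nabla_jP^{ij}.$$

Let $\Phi(z)=0$. We write $\mathcal D$ for the derivative of $\Phi$ at $z$, acting on variations $w=(h,p)$. Its formal adjoint satisfies $\mathcal D^*X\cdot w=\dot g\cdot p-\dot P\cdot h$, where $\dot z_X=(\dot g,\dot P)$ is the rate of change of the data along $X$:

$$\dot g=2NK+\mathcal L_Yg,\qquad \dot P^{ij}=\sqrt g\,(\nabla^i\nabla^jN-g^{ij}\Delta N)+\mathcal L_YP^{ij}+N\,(\cdots)^{ij}.\tag{2.1}$$

The omitted tensor depends only on $z$.

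We use the following standard facts. The constraints propagate, so $\mathcal D\dot z_X=0$. The solutions of $\mathcal D^*X=0$, called KIDs, correspond to the Killing vectors of the development [20]. A KID on a connected manifold is determined by its restriction to any open set.

Integration by parts over a compact domain $\mathcal V$ gives

$$\frac1{16\pi}\int_{\mathcal V}\big(\mathcal D^*X\cdot w-X\cdot\mathcal Dw\big)=\theta(\partial\mathcal V,X,w),\tag{2.2}$$

where

$$\begin{aligned}16\pi\,\theta(S,X,w)=\oint_S\Big\{&\sqrt g\,\big[N(\nabla^jh^i{}_j-\nabla^i\operatorname{tr}h)-h^{ij}\nabla_jN+\operatorname{tr}h\,\nabla^iN\big]\\&+2Y^k\delta(P^i{}_k)-Y^iP^{jk}h_{jk}\Big\}dS_i .\end{aligned}\tag{2.3}$$

If $X$ is a KID and $\mathcal Dw=0$, then $\theta(S,X,w)$ depends only on the homology class of $S$.

## 3 The Kerr-de Sitter metrics

We parametrise the metrics of [12] by $\lambda=(m,A)$, with $m>0$ and $A\in\mathfrak{so}(n)$. The non-zero eigenvalues of $A$ are $\pm\mathrm ia_j$, where the $a_j$ are the usual rotation parameters. For $y\in S^{n-1}\subset\mathbb R^n$ set

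$$\Xi=1-A^2,\qquad W=y\cdot\Xi^{-1}y,\qquad \alpha=\Xi^{-1}Ay\cdot dy,\qquad \Pi=\det(r+A),$$

$$U=\Pi\;y\cdot(r^2-A^2)^{-1}y,\qquad V=\frac{(1-r^2)\Pi}{r^2}.$$

In these terms the metric [11, Equation (3.1)] reads

$$\mathbf g=-W(1-r^2)dt^2+\frac{U\,dr^2}{V-2m}+\frac{2m}U(W\,dt-\alpha)^2+\gamma_0,\tag{3.1}$$

$$\gamma_0=dy\cdot(r^2-A^2)\Xi^{-1}dy+\frac{1-r^2}{4W}\,dW^2 .$$

For $n=3$ our $\partial_t$ is the vector field called $X_{\rm KS}$ in [6]. The family (3.1) is smooth in $A$ and $O(n)$-equivariant.

We call $\lambda$ *subextremal* if $V-2m$ has at least two positive zeros and the largest two, $r_h<r_c$, are simple. Then $r_c<1$. The mass and angular momentum are

$$M=\frac\mu2\big(\operatorname{tr}\Xi^{-1}-1\big),\qquad J=\mu\,\Xi^{-1}A,\qquad \mu:=\frac{m\,|S^{n-1}|}{4\pi\sqrt{\det\Xi}}.\tag{3.2}$$

Let $\mathfrak g=\mathbb R\oplus\mathfrak{so}(n)$. We regard $Q=(M,J)$ as an element of $\mathfrak g^*$ through

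$$\langle Q,\xi\rangle=\tau M-\langle J,R\rangle,\qquad \xi=(\tau,R),\qquad \langle J,R\rangle=\tfrac12\operatorname{tr}(J^TR).$$

Let $\mathcal U$ be the open set of subextremal parameters at which $\lambda\mapsto Q$ has invertible derivative.

*The set $\mathcal U$ contains all subextremal parameters with $\|A\|<1$.* Indeed, in this range $2\mu\,\Xi^{-1}=\mu+\sqrt{\mu^2+4J^2}$. Hence $(\mu,J)$ are coordinates, and

$$4M=(n-2)\mu+\operatorname{tr}\sqrt{\mu^2+4J^2}$$

has positive $\mu$-derivative.

For $n=3,4$ the condition $\|A\|<1$ is automatic, since otherwise $V$ decreases on $(0,1)$. For $n\ge5$ the excluded subextremal parameters lie in the zero set of a non-trivial analytic function.

### 3.1 Periodic initial data

Let $\gamma=\gamma_0+2m\alpha^2/U$, and let $b$ be the vector field $(r^2-A^2)^{-1}Ay$ on the sphere. One has $\gamma_0(b,\cdot)=\alpha$ and $\alpha(b)=W/(1-r^2)-U/V$. Put

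$$\Theta:=1+\frac{2m\,\alpha(b)}U=\frac{V-2m}V+\frac{2mW}{(1-r^2)U}\ \ge 1 .$$

The lapse and shift of $\partial_t$ are then

$$N^2=\frac{W(1-r^2)(V-2m)}{V\Theta},\qquad Y=-\frac{2mW}{U\Theta}\,b=-(1-r^2)\Big(1-\frac{V-2m}{V\Theta}\Big)b .\tag{3.3}$$

The metric $\gamma_0$ is the restriction to $y^\perp$ of the matrix $1-(1-r^2)\big(\Xi^{-1}-W^{-1}\Xi^{-1}y\otimes\Xi^{-1}y\big)$, which fixes $y$. The formula for the determinant of a rank-one perturbation therefore gives, relative to the round metric,

$$\det\gamma=\frac{\Theta\,U\,\Pi}{W\det\Xi}.\tag{3.4}$$

Define $r(x)$ by $r''=L^2V'(r)/2$, $r(0)=r_h$, $r'(0)=0$, with $L>0$ chosen so that the period is one. Since the zeros $r_h,r_c$ are simple, $r$ is smooth in $(x,\lambda)$. The function $v=r'/L$ satisfies $v^2=V-2m$. On $\mathbb R\times S^{n-1}$ we set

$$g=L^2U\,dx^2+\gamma,\qquad N=v\sqrt{\frac{W(1-r^2)}{V\Theta}},\qquad K=-\frac{\mathcal L_Yg}{2N}.\tag{3.5}$$

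For a frozen value of $r$, the field $b$ is a rotation commuting with $A$, and so preserves $g$. By the last expression in (3.3), every term of $\mathcal L_Yg$ therefore contains a factor $v$. Thus $K$ extends smoothly across $v=0$.

We obtain a smooth, $O(n)$-equivariant family $z_\lambda$ of periodic vacuum data, with KID $\partial_t=(N,Y)$. For $n=3$ these are the data of [8]. Note that $N$ changes sign.

For $\xi=(\tau,R)\in\mathfrak g$ put $X_\xi=\tau\partial_t+Ry$. By equivariance, the rate of change of $z_\lambda$ along $X_\xi$ is the variation $\delta z_\lambda$ with

$$\delta m=0,\qquad \delta A=-[R,A].\tag{3.6}$$

Let $\mathfrak g_\lambda=\{(\tau,R):[R,A]=0\}$. In Appendix A we prove:

**Proposition 3.1.** *The KIDs of $z_\lambda$ on any slab $(x_1,x_2)\times S^{n-1}$ are the fields $X_\xi$ with $\xi\in\mathfrak g_\lambda$.*

### 3.2 Angular momentum

Let $S_x=\{x\}\times S^{n-1}$. Equations (3.4) and (3.5) give

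$$I(R):=-\frac1{8\pi}\oint_{S_x}P^i{}_k(Ry)^k\,dS_i=\frac1{16\pi\sqrt{\det\Xi}}\int_{S^{n-1}}\frac{\Theta\,\Pi}{rW}\,\gamma(\partial_rY,Ry).$$

If $[R,A]=0$, the vector constraint makes this independent of $x$. The right-hand side is analytic in $r>0$, so it may be evaluated as $r\to\infty$. There

$$\Theta\to1,\qquad \Pi\sim r^n,\qquad Y\sim-2mWr^{-n}Ay,\qquad \gamma(Ay,Ry)\sim r^2\,\Xi^{-1}Ay\cdot Ry .$$

The integrand tends to $2mn\,\Xi^{-1}Ay\cdot Ry$, and hence

$$I(R)=\langle J,R\rangle .\tag{3.7}$$

Both sides of (3.7) are invariant under a maximal torus whose Lie algebra contains $A$. They are determined by their restrictions to that Lie algebra, so (3.7) holds for all $R\in\mathfrak{so}(n)$.

### 3.3 Energy

As in [6], we evaluate the flux of $\partial_t$ on the bifurcation sphere $S_0$. There $N=0$, $Y=-\Omega_hy$, and the normal derivative of $N$ is a constant $\kappa$. With $\mathcal A$ the area of $S_0$ and $r=r_h$, Equations (3.3)–(3.5) give

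$$\Omega_h=(1-r^2)(r^2-A^2)^{-1}A,\qquad \kappa=\frac{(1-r^2)V'}{2V},\qquad \mathcal A=\frac{8\pi\mu\, r}{1-r^2}.$$

By (2.3) and (3.7),

$$\theta(S_0,\partial_t,\delta z_\lambda)=\frac{\kappa\,\delta\mathcal A}{8\pi}+\langle\Omega_h,\delta J\rangle=\delta M.\tag{3.8}$$

For $A$ and $\delta A$ in a common Cartan subalgebra, the last equality is the first law of [11, Section III]. For variations (3.6) both of its sides vanish. These two kinds of variations span the tangent space at a dense set of parameters, so the equality holds in general.

**Proposition 3.2.** *For all $x$, all $\xi\in\mathfrak g$ and all variations of $\lambda$,*

$$\theta(S_x,X_\xi,\delta z_\lambda)=\langle\delta Q,\xi\rangle,\qquad \int_{S_x}P\cdot\delta g=0.\tag{3.9}$$

*Proof.* The first identity follows from (3.7) for rotations, and from (3.8) and conservation of the flux for $\partial_t$.

For the second, it again suffices to consider the two kinds of variations above. For (3.6), the vector constraint shows that the integral is a multiple of $\partial_xI(R)$, which is zero. If $A$ and $\delta A$ lie in a Cartan subalgebra, some element of $O(n)$ reverses the sign of both. Since $g$ is even in $A$ and $P$ is odd, that element reverses the sign of the integrand. ∎

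## 4 The space of asymptotically Kerr-de Sitter initial data

Let $\Sigma$ be a connected $n$-manifold which is the union of a compact set and $k\ge1$ half-cylinders $[0,\infty)\times S^{n-1}$. From now on $\lambda$, $Q$, $\xi$, $\mathfrak g$ and $\mathfrak g_\lambda$ have one component for each end, and pairings are summed over the ends.

Extend $x$ smoothly to $\Sigma$. Let $\psi$ be a cut-off function supported in the ends and equal to one for $x\ge1$. Sobolev spaces are defined with a fixed metric which is a product on the ends. This metric is also used to identify tensor densities with their duals. Fix any $\sigma>0$ and set

$$H^s_{\pm\sigma}=e^{\mp\sigma x}H^s,\qquad H^\infty_\sigma=\bigcap_sH^s_\sigma .$$

The phase space is the following subset of $\mathcal U^k\times H^\infty_\sigma$:

$$\mathcal C=\{z=\psi z_\lambda+u:\ g\text{ is Riemannian},\ \Phi(z)=0\}.$$

For $k=2$ it contains the models themselves. For $k=1$, examples are the quotients of the non-rotating models by $(x,y)\mapsto(-x,-y)$. Further examples are constructed in [7, 8].

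A *variation* is a field $w=\psi\,\delta z_\lambda+\delta u$ with $\delta u\in H^\infty_\sigma$. We say that $X$ has *asymptotic value* $\xi\in\mathfrak g$ if $X-\psi X_\xi\in H^\infty_\sigma$. In that case (2.2) and (3.9) give, for every variation,

$$\lim_{x_0\to\infty}\frac1{16\pi}\int_{\{x\le x_0\}}\big(\mathcal D^*X\cdot w-X\cdot\mathcal Dw\big)=\langle\delta Q,\xi\rangle .\tag{4.1}$$

### 4.1 Asymptotic Killing vectors

**Lemma 4.1.** *Let $z\in\mathcal C$.*

1. *If $\mathcal D^*X$ is bounded with all derivatives, then $X$ and its derivatives grow at most linearly in $x$.*
2. *If $\mathcal D^*X\in H^\infty_\sigma$, then $X$ has an asymptotic value in $\mathfrak g_\lambda$. A KID whose asymptotic value vanishes on one end is zero.*
3. *There is a compact domain $\Sigma_0$ such that, for all $X\in(H^2\times H^1)_{-\sigma}$,*
$$\|X\|_{(H^2\times H^1)_{-\sigma}}\le C\big(\|\mathcal D^*X\|_{H^0_{-\sigma}}+\|X\|_{H^1\times L^2(\Sigma_0)}\big).$$

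*Proof.* Fix an end and $s\ge0$. On $C_j=[j,j+2]\times S^{n-1}$, let $|X|_j$ be the $H^{s+2}\times H^{s+1}$ norm, and let $f_j=\|\mathcal D^*X\|_{H^s(C_j)}$. The first equation in (2.1) controls $Y$ by Korn's inequality, and the second can be solved for $\nabla^2N$. Thus

$$|X|_j\le C\big(f_j+\|X\|_{H^1\times L^2(C_j)}\big).\tag{4.2}$$

The same estimate holds for the adjoint $\mathcal D_\lambda^*$ of the model, and on compact domains of $\Sigma$.

Let $X_{\xi_j}$, with $\xi_j\in\mathfrak g_\lambda$, be the $L^2(C_j)$-projection of $X$ onto the KIDs of the model. Rellich's lemma, Proposition 3.1 and periodicity give

$$|X-X_{\xi_j}|_j\le C\|\mathcal D^*_\lambda X\|_{H^s(C_j)},$$

with $C$ independent of $j$. The operator $\mathcal D^*-\mathcal D^*_\lambda$ has norm $\epsilon_j$ on $C_j$, where $(e^{\sigma j}\epsilon_j)\in\ell^2$. Hence, for $j\ge j_0$ large,

$$|X-X_{\xi_j}|_j\le C(f_j+\epsilon_j|\xi_j|).\tag{4.3}$$

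Comparison on $C_j\cap C_{j+1}$ yields

$$|\xi_{j+1}-\xi_j|\le C\big(f_j+f_{j+1}+\epsilon_j|\xi_j|+\epsilon_{j+1}|\xi_{j+1}|\big).\tag{4.4}$$

Since $\sum\epsilon_j<\infty$, the discrete Gronwall inequality gives

$$|\xi_j|\le C\Big(|\xi_{j_0}|+\sum_{i=j_0}^jf_i\Big).$$

Together with (4.3) this proves part 1. Multiplying by $e^{-\sigma j}$ and using Young's convolution inequality and (4.2) proves part 3.

In part 2 the $\xi_j$ are bounded, so the right-hand side of (4.4) lies in $e^{-\sigma j}\ell^2$. Thus $\xi_j$ has a limit $\xi$, with $\xi_j-\xi\in e^{-\sigma j}\ell^2$, and (4.3) gives the first claim. If $f_j=0$ and $\xi=0$, summing (4.4) gives

$$\sup_{i\ge j}|\xi_i|\le C\Big(\sum_{i\ge j}\epsilon_i\Big)\sup_{i\ge j}|\xi_i|.$$

So $X$ vanishes for large $x$, and therefore everywhere. ∎

We use asymptotic values to identify the space of KIDs of $z$ with a subspace $\mathcal K(z)\subset\mathfrak g_\lambda$.

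### 4.2 The manifold structure

We solve the linearised constraints with the usual weighted ansatz, compare [9].

**Lemma 4.2.** *Let $s\ge1$ and $f\in(H^{s-2}\times H^{s-1})_\sigma$. The equation $\mathcal Dw=f$ has a solution in $H^s_\sigma$ if and only if $\int X\cdot f=0$ for all KIDs $X$. In that case there is a unique solution of the form*

$$\mathcal Rf=e^{-2\sigma x}\mathcal D^*Z,\qquad Z\in(H^{s+2}\times H^{s+1})_{-\sigma},$$

*and $\|\mathcal Rf\|_{H^s_\sigma}\le C\|f\|$.*

*Proof.* Necessity follows by integration by parts, since KIDs are bounded.

By Lemma 4.1(3) and Rellich's lemma, the form $\int e^{-2\sigma x}|\mathcal D^*Z|^2$ is coercive on $(H^2\times H^1)_{-\sigma}$ modulo KIDs. The Lax-Milgram theorem gives a weak solution of $\mathcal De^{-2\sigma x}\mathcal D^*Z=f$, unique up to KIDs.

By (2.1), the principal symbol of $\mathcal D^*$ is injective when $N$ is given order two and $Y$ order one. The system for $Z$ is therefore elliptic in the sense of Douglis and Nirenberg. After multiplication by $e^{2\sigma x}$ it is uniformly elliptic, with uniformly bounded coefficients. Summing the weighted interior estimates over the $C_j$ gives the stated regularity and bound. ∎

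**Proposition 4.3.** *The space $\mathcal C$ is a smooth Fréchet manifold, and $T_z\mathcal C$ consists of all variations satisfying $\mathcal Dw=0$. The image of $dQ_z$ is the annihilator of $\mathcal K(z)$.*

*Proof.* For a KID $X$ with asymptotic value $\xi$, Equation (4.1) gives

$$\int X\cdot\mathcal D(\psi\,\delta z_\lambda)=-16\pi\langle\delta Q,\xi\rangle .$$

By Lemma 4.2, $\delta\lambda$ extends to a solution of $\mathcal Dw=0$ exactly when $\delta Q$ annihilates $\mathcal K(z)$.

Since $\delta\lambda\mapsto\delta Q$ is onto $\mathfrak g^*$, we can choose a space $\mathcal F$ of parameter variations which is mapped isomorphically onto $\mathcal K(z)^*$. For each $s\geq1$, the operator $\mathcal D$ is then an isomorphism from $\mathcal F\oplus\operatorname{im}\mathcal R$ onto $(H^{s-2}\times H^{s-1})_\sigma$. The associated projection onto $\ker\mathcal D$ is bounded at every level $s$.

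Fix $s_0>n/2+2$, so that $\Phi$ is smooth on the Banach spaces of level $s\ge s_0$. At level $s_0$, the implicit function theorem represents the zeros of $\Phi$ near $z$ as a graph over an open subset of $\ker\mathcal D$.

Over a point of $\ker\mathcal D$ with $\delta u\in H^\infty_\sigma$, the unknown $Z$ solves

$$\Phi(z_1+e^{-2\sigma x}\mathcal D^*Z)=0,$$

where $z_1\in\psi z_{\lambda_1}+H^\infty_\sigma$. This system is quasilinear, and its principal symbol is uniformly close to the one in Lemma 4.2. The usual elliptic bootstrap, with estimates uniform on the $C_j$, gives $e^{-2\sigma x}\mathcal D^*Z\in H^\infty_\sigma$.

At such a solution the derivative of $\Phi$ along $\mathcal F\oplus\operatorname{im}\mathcal R$ is invertible at level $s_0$. By elliptic regularity it is invertible at every higher level. Hence the graph map is smooth at every level, and defines a chart of $\mathcal C$. ∎

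### 4.3 The symplectic form

For $w_1,w_2\in T_z\mathcal C$ set

$$\omega(w_1,w_2)=\lim_{x_0\to\infty}\frac1{16\pi}\int_{\{x\le x_0\}}(h_1\cdot p_2-h_2\cdot p_1).$$

The integrand need not decay. However, the exterior derivative in $\lambda$ of the second identity in (3.9) shows that its periodic part integrates to zero over each $S_x$. The remainder is integrable, so $\omega$ is a well-defined closed two-form on $\mathcal C$.

**Proposition 4.4.** *Let $z\in\mathcal C$, and let $X$ be any smooth lapse and shift on $\Sigma$. Then $\dot z_X\in T_z\mathcal C$ if and only if $X$ has an asymptotic value $\xi\in\mathfrak g$. In that case*

$$\omega(\dot z_X,w)=\langle dQ(w),\xi\rangle\qquad\text{for all }w\in T_z\mathcal C .\tag{4.5}$$

*The kernel of $\omega$ consists of the vectors $\dot z_X$ with $X\in H^\infty_\sigma$.*

*Proof.* If $X$ has an asymptotic value, then $\dot z_X$ is a variation by (3.6), and (4.5) follows from (4.1).

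Conversely, suppose that $\dot z_X=\psi\,\delta z_\lambda+\delta u$, and fix an end. Let $w_0$ be the rate of change of the *model* data along $X$. By Lemma 4.1(1), $w_0-\delta z_\lambda$ tends to zero with all derivatives.

For $\eta\in\mathfrak g_\lambda$, the flux $\theta(S_x,X_\eta,w_0)$ of the model is independent of $x$, for any choice of $X$. Cutting $X$ off away from a given $S_x$ shows that it is zero. Letting $x\to\infty$ in (3.9), we obtain $\langle\delta Q,\eta\rangle=0$.

Since $\lambda\mapsto Q$ is an equivariant local diffeomorphism, $A$ and $J$ have the same centraliser in $\mathfrak{so}(n)$. Hence $\delta M=0$ and $\delta J=-[R,J]$ for some $R$. Thus $\delta\lambda$ has the form (3.6) on each end. Lemma 4.1(2) now applies to $X-\psi Ry$.

Finally, let $w$ lie in the kernel of $\omega$. Define $w^\sharp$ by $w^\sharp\cdot w'=h\cdot p'-p\cdot h'$. The vector

$$w'=(1-\mathcal R\mathcal D)(e^{-2\sigma x}w^\sharp)=e^{-2\sigma x}(w^\sharp-\mathcal D^*Z)$$

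lies in $T_z\mathcal C\cap H^\infty_\sigma$. Integration by parts gives $0=\int w^\sharp\cdot w'=\int e^{2\sigma x}|w'|^2$, so $w=\dot z_Z$. By (4.5) and Proposition 4.3, the asymptotic value of $Z$ lies in $\mathcal K(z)$. Subtracting the corresponding KID leaves a field in $H^\infty_\sigma$. The reverse inclusion is (4.5) with $\xi=0$. ∎

## 5 The level sets of the charges

At data with KIDs the map $Q$ is not a submersion. We show that it nevertheless keeps the property of submersions which we need.

**Theorem 5.1.** *Let $z\in\mathcal C$ and let $\mathcal O$ be a neighbourhood of $z$. There exist a neighbourhood $\mathcal O'\subset\mathcal O$ of $z$, an open ball $B\subset\mathfrak g^*$ containing $Q(\mathcal O')$, and a smooth map $\iota:B\to\mathcal O$ such that:*

1. *$Q\circ\iota=\mathrm{id}$;*
2. *every $z'\in\mathcal O'$ is joined to $\iota(Q(z'))$ by a piecewise smooth curve in $\mathcal O$ along which $Q$ is constant.*

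*In particular, $Q$ is an open map and the data without KIDs are dense in $\mathcal C$.*

### 5.1 The second variation

Write $\mathcal K=\mathcal K(z)$ and $T_0=\ker dQ_z=T_z\mathcal C\cap H^\infty_\sigma$. Let $z(t)$ be a curve in $\mathcal C$ with $z(0)=z$ and $z'(0)=w\in T_0$. Then $z''(0)$ is a variation, and $\mathcal Dz''(0)=-\Phi''(w,w)$. For a KID $X$ with asymptotic value $\xi$, Equation (4.1) gives

$$\frac{d^2}{dt^2}\Big|_{t=0}\langle Q(z(t)),\xi\rangle=\frac1{16\pi}\int X\cdot\Phi''(w,w)=:\langle\mathcal E(w),\xi\rangle .\tag{5.1}$$

This defines a quadratic map $\mathcal E:T_0\to\mathcal K^*$, the canonical energy. One integration by parts shows that the associated bilinear map $\mathcal E(\cdot,\cdot)$ is bounded in the norm of $H^1\times L^2$.

**Lemma 5.2.** *For every $e\in\mathcal K^*$ there is a sequence $w_j\in T_0$ which tends weakly to zero in $H^1\times L^2$ and satisfies $\mathcal E(w_j)\to e$.*

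*Proof.* The set of such $e$ is a cone. It is convex: given two sequences $w_j$ and $w_j'$, weak convergence lets us pass to a subsequence of the second for which $\mathcal E(w_j,w_j')\to0$, and then add them.

Let $\phi$ be a function without critical points on a ball in $\Sigma$, and put $\nu=\nabla\phi/|\nabla\phi|$. Let $\zeta$ be a trace-free symmetric tensor, compactly supported in the ball, with $\zeta(\nu,\cdot)=0$. Non-zero tensors of this kind exist because $n\ge3$. Set

$$h=\frac{2\epsilon}{|\nabla\phi|}\,\zeta\cos\frac\phi\epsilon,\qquad p=\sqrt g\,\zeta\sin\frac\phi\epsilon .$$

The terms of order $\epsilon^{-1}$ in $\mathcal D(h,p)$ vanish. What remains is $f\sin(\phi/\epsilon)+O(\epsilon)$, with $f$ smooth and independent of $\epsilon$.

We remove the first of these terms by adding $\epsilon^2f_0\,g\sin(\phi/\epsilon)$ to $h$ and $\epsilon f_1\cos(\phi/\epsilon)$ to $p$. The scalar constraint determines the function $f_0$ algebraically. The vector constraint prescribes only the contraction of the symmetric tensor density $f_1$ with $d\phi$. The resulting compactly supported field $\tilde w_\epsilon$ satisfies $\mathcal D\tilde w_\epsilon=O(\epsilon)$ uniformly.

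Now $w_\epsilon=\tilde w_\epsilon-\mathcal R\mathcal D\tilde w_\epsilon$ lies in $T_0$. By Lemma 4.2 with $s=1$, it differs from $(h,p)$ by $O(\epsilon)$ in $H^1\times L^2$. In particular it tends weakly to zero.

After integration by parts, the only terms of $\int X\cdot\Phi''$ which survive as $\epsilon\to0$ are

$$\int N\Big(\tfrac12\sqrt g\,|\nabla h|^2+\frac{2|p|^2}{\sqrt g}\Big)+2p\cdot\mathcal L_Yh .$$

Each of the others contains an undifferentiated $h$, a trace, or a contraction of $\zeta$ with $\nu$. Averaging $\sin^2(\phi/\epsilon)$, we obtain for every KID

$$\langle\mathcal E(w_\epsilon),\xi\rangle\to\frac1{8\pi}\int|\zeta|^2\big(N-g(Y,\nu)\big)\sqrt g .\tag{5.2}$$

A convex cone other than $\mathcal K^*$ lies in a closed half-space. If our cone were such, (5.2) would be non-positive for some KID $X\ne0$ and all $\phi,\zeta$. This means $N\le-|Y|$ everywhere.

By periodicity, the same inequality would hold for the limit $\tau\partial_t+Ry$ of $X$ on any end. The lapse of $\partial_t$ changes sign, so $\tau=0$, and then $R=0$. This contradicts Lemma 4.1(2). ∎

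### 5.2 Proof of Theorem 5.1

We work in a chart of Proposition 4.3, with $z=0$, and subtract $Q(z)$ from $Q$. In this chart $Q$ extends smoothly to the Banach space of level $s_0$, so the ordinary implicit function theorem is available. If $\mathcal K=0$, then $Q$ is a submersion at $z$ and the result follows. Suppose therefore that $d=\dim\mathcal K\ge1$, and put $\ell=\dim\mathfrak g$.

Choose a basis $e_1,\dots,e_d$ of $\mathcal K^*$ and set $e_0=-\sum_{i\geq1} e_i$. Given $\eta>0$, Lemma 5.2 lets us choose, one after another, vectors $w_{i\alpha}\in T_0$ with $0\le i\le d$ and $0\le\alpha\le\ell$ such that

$$|\mathcal E(w_{i\alpha},w_{j\beta})-\delta_{ij}\delta_{\alpha\beta}\,e_i|<\eta .$$

Let $\mathbb S=(S^\ell)^{d+1}$, which is compact and connected. For $u=(u_0,\dots,u_d)\in\mathbb S$ put $w_i(u)=\sum_\alpha u_i^\alpha w_{i\alpha}$.

Let $T_1\subset T_z\mathcal C$ be a subspace which $dQ_0$ maps isomorphically onto its image. Our unknown is $c=(c_1,\dots,c_d,w_*)$ in the $\ell$-dimensional space $\mathbb R^d\times T_1$. For $z'$ near zero define

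$$w=w_0(u)+\sum_{i=1}^dc_iw_i(u),\qquad \Psi(z',u,c,t)=z'+tw+t^2w_* .$$

Taylor's formula gives

$$Q(\Psi)-Q(z')=t\,dQ_{z'}(w)+t^2G(z',u,c,t),\tag{5.3}$$

where $G$ is smooth and

$$G(0,u,c,0)=dQ_0(w_*)+\tfrac12d^2Q_0(w,w).$$

The restriction of this last element of $\mathfrak g^*$ to $\mathcal K$ is $\frac12\mathcal E(w)$. It differs from $\frac12\big(e_0+\sum c_i^2e_i\big)$ by $O(\eta)$, in $C^1$ on bounded sets of $c$. For small $\eta$ it therefore has a unique zero with all $c_i$ close to one, and this zero is non-degenerate.

The remaining components of the equation $G=0$ then determine $w_*$. We obtain a solution of $G(0,u,c,0)=0$ which is smooth in $u$, and at which $\partial_cG$ is invertible.

By compactness of $\mathbb S$, this solution extends to a smooth solution $c(z',u,t)$ of $G=0$, for $0\le t\le t_0$ and $z'$ in a convex neighbourhood $\mathcal O'$ of zero. We take $t_0$ and $\mathcal O'$ so small that $\partial_cG$ stays invertible and the corresponding points $\Psi$ lie in the interior of $\mathcal O$.

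Now fix $t=t_0$. By (5.3), the equation $Q(\Psi)=q$ reads

$$G+t_0^{-1}dQ_{z'}(w)=t_0^{-2}\big(q-Q(z')\big).\tag{5.4}$$

For $z'=0$ and $q=0$ it reduces to $G=0$. After shrinking $\mathcal O'$, it thus has a unique solution near $c(0,u,t_0)$, smooth in $(z',u,q)\in\mathcal O'\times\mathbb S\times B$. Here $B$ is a small ball about zero, and we may assume that $Q(\mathcal O')\subset B$.

Let $\Gamma(z',u,q)\in\mathcal O$ be the corresponding value of $\Psi$. Fix $u_*\in\mathbb S$ and set $\iota(q)=\Gamma(0,u_*,q)$. This proves part 1.

Given $z'\in\mathcal O'$, choose $u$ such that $dQ_{z'}(w_i(u))=0$ for every $i$. This is possible because each $u_i\in\mathbb R^{\ell+1}$ is subject to only $\ell$ linear conditions. By (5.3), $Q$ is constant along the curve

$$t\mapsto\Psi\big(z',u,c(z',u,t),t\big),\qquad 0\le t\le t_0 .$$

The curve starts at $z'$. By uniqueness in (5.4), it ends at $\Gamma(z',u,Q(z'))$. A path from $(z',u)$ to $(0,u_*)$ in $\mathcal O'\times\mathbb S$ is carried by $\Gamma(\cdot,\cdot,Q(z'))$ to a continuation of this curve within the same level set, ending at $\iota(Q(z'))$. This proves part 2.

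Finally, part 1 shows that $Q(\mathcal O)\supset B$, and that $dQ$ is onto at the points of $\iota(B)$. By Proposition 4.3 those points have no KIDs. ∎

## 6 All vector fields generating Hamiltonian flows

A *spacetime flow* on an open set $\mathcal O\subset\mathcal C$ is an assignment $z\mapsto X(z)$ of a smooth lapse and shift such that $\dot z_{X(z)}\in T_z\mathcal C$. No regularity in $z$ is required. As in [6], the flow is *Hamiltonian* if there is a smooth function $H$ such that

$$dH(w)=\omega(\dot z_X,w)=\frac1{16\pi}\int_\Sigma\big(\dot g\cdot p-\dot P\cdot h\big)\qquad\text{for all }w\in T_z\mathcal C .$$

For a function $F$ on an open subset of $\mathfrak g^*$, we regard $dF$ as $\mathfrak g$-valued.

**Theorem 6.1.** *Let $n\ge3$ and $k\ge1$, and let $X$ be a spacetime flow on an open set $\mathcal O\subset\mathcal C$.*

1. *For each $z\in\mathcal O$, the field $X(z)$ has an asymptotic value $\xi(z)=(\tau_i,R_i)_{i=1}^k$.*

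2. *The flow is Hamiltonian near a point $z_0\in\mathcal O$ if and only if there is a smooth function $F$ near $Q(z_0)$ such that*
$$\xi(z)-dF(Q(z))\in\mathcal K(z)\qquad\text{for all }z\text{ near }z_0.\tag{6.1}$$
*Its Hamiltonian is then $F\circ Q$, up to a constant.*

3. *If $\xi$ is continuous, (6.1) is equivalent to*
$$\tau_i=\frac{\partial F}{\partial M_i},\qquad R_i=-\frac{\partial F}{\partial J_i},\qquad i=1,\dots,k.\tag{6.2}$$
*In particular, if $\xi=f\circ Q$ for a smooth one-form $f$ on the open set $Q(\mathcal O)$, the flow is Hamiltonian near every point if and only if $df=0$.*

*Conversely, for every smooth $F$ the function $F\circ Q$ is the Hamiltonian of a spacetime flow.*

*Proof.* Part 1 is contained in Proposition 4.4. By (4.5), $H$ is a Hamiltonian for $X$ exactly when

$$dH=\langle dQ,\xi\rangle .\tag{6.3}$$

If (6.3) holds near $z_0$, then $H$ is constant along every piecewise smooth curve on which $Q$ is constant. Theorem 5.1 gives $H=F\circ Q$ near $z_0$, where $F=H\circ\iota$ is smooth.

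For $H=F\circ Q$, Equation (6.3) says that $\xi-dF\circ Q$ annihilates the image of $dQ$. By Proposition 4.3 this is (6.1), which proves both implications in part 2.

On the dense set of data without KIDs, (6.1) reads $\xi=dF\circ Q$. Continuity extends this equality to all $z$ near $z_0$, giving (6.2). If $\xi=f\circ Q$, openness of $Q$ turns it into $f=dF$ near $Q(z_0)$. The Poincaré lemma completes the proof of part 3.

For the last statement take $X(z)=\psi X_{dF(Q(z))}$. ∎

We can now return to (1.1). Let $n=3$, $k=1$ and $J\ne0$, and let $\partial_\varphi$ be the rotation about the axis of the end. In our units the energy of [6] is $E=(M^2+|J|^2)^{1/2}$. The asymptotic value of (1.1) corresponds to the one-form $\chi\,dE-\beta\,d|J|$. Theorem 6.1 therefore gives:

**Corollary 6.2.** *Let a spacetime flow satisfy (1.1), where $\chi$ and $\beta$ are arbitrary continuous functions of the initial data. It is Hamiltonian near a given data set with $J\neq 0$ if and only if, near that data set, $\chi$ and $\beta$ are smooth functions of $E$ and $|J|$ alone and satisfy (1.2).*

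The function $E$ is smooth across $J=0$. There its flow reduces to $\partial_t$ and its value to $m$, the Hamiltonian of [5]. The rotating and non-rotating cases thus belong to a single Hamiltonian system.

Not every Hamiltonian flow is asymptotically Killing. A fixed rotation $R$ of one end is Hamiltonian, with $H=-\langle J,R\rangle$, whether or not it commutes with $J$. By (3.6) and (4.5), the Hamiltonians have the Poisson brackets

$$\{F_1\circ Q,F_2\circ Q\}=\sum_{i=1}^k\Big\langle J_i,\Big[\frac{\partial F_1}{\partial J_i},\frac{\partial F_2}{\partial J_i}\Big]\Big\rangle\circ Q .$$

With several ends, (6.2) couples the ends to each other. For $k=2$, a field tending to $M_2\,\partial_t$ on the first end and to zero on the second is nowhere Hamiltonian. If it tends instead to $M_1\,\partial_t$ on the second end, it is generated by $M_1M_2$.

It was observed in [6] that a Killing vector of the form (1.1) can locally be made Hamiltonian by rescaling. This fails in higher dimensions. Take $n=4$, one end, and generic angular momenta $j_1,j_2$ in the two planes of rotation. The field $\partial_t+j_1\partial_{\varphi_2}$ corresponds to the contact form $dM-j_1\,dj_2$, and no non-vanishing multiple of this form is closed.

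## 7 Black hole thermodynamics

Equation (3.8) shows that, on any end, the horizon area $\mathcal A/8\pi$ generates the Killing vector $\kappa^{-1}(\partial_t+\Omega_hy)$ of unit surface gravity. This extends the corresponding observation of [6] to every dimension. Theorem 6.1 shows that any other choice of Hamiltonian energy is locally a function of the $M_i$ and $J_i$. The first laws obtained from different Hamiltonian flows therefore differ only by changes of thermodynamic variables.

There is also a converse to the first law, analogous to Bartnik's theorem [3]. By Proposition 4.3, the relation

$$\sum_{i=1}^k\big(\tau_i\,\delta M_i-\langle\delta J_i,R_i\rangle\big)=0$$

holds for all linearised solutions at $z$ if and only if $z$ has a KID with asymptotic value $(\tau_i,R_i)$.

Such relations do not survive at finite amplitude. At the exact two-ended model, every linearised solution satisfies $\delta M_1=\delta M_2$. By Theorem 5.1, however, every neighbourhood of the model contains vacuum data realising all sufficiently close pairs of masses. More generally, a Hamiltonian $F\circ Q$ with $dF\ne0$ has no local extremum on $\mathcal C$.

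## Appendix A: Killing vectors of the Kerr-de Sitter metrics

We prove Proposition 3.1. The fields $X_\xi$ with $\xi\in\mathfrak g_\lambda$ are KIDs, so it suffices to bound the dimension.

A KID on a slab determines, and is determined by, a local Killing vector of (3.1) in the region $r_h<r<r_c$. The metric extends analytically across $r=r_c$ to a simply connected spacetime containing all large values of $r$ [12]. Local Killing vectors extend to this spacetime [21]. We may thus consider a Killing vector $Z$ defined for large $r$. We use the structure at conformal infinity, described in detail by Mars and Peón-Nieto [18].

Put $\rho=1/r$ and $\hat{\mathbf g}=\rho^2\mathbf g$. This metric is smooth up to $\rho=0$, and

$$\hat{\mathbf g}=\hat{\mathbf g}_0+2m\rho^n(\vartheta^2+d\rho^2)+O(\rho^{n+1}),\qquad \vartheta=W\,dt-\alpha .$$

Here $\hat{\mathbf g}_0$ corresponds to $m=0$, and is conformally flat. In terms of $\hat y=(W\Xi)^{-1/2}y\in S^{n-1}$, the metric induced on $\rho=0$ is $W(dt^2+d\hat y^2)$. The form $\vartheta$ is dual to the unit vector $\xi_0=\partial_t-A\hat y$.

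It follows that the Weyl tensor of $\hat{\mathbf g}$ has leading term $\rho^{n-2}$ times a non-zero constant multiple of the trace-free part of $(d\rho\wedge\vartheta)^{\otimes2}$. Since $n\ge3$, the electric part of that tensor is a non-zero multiple of the trace-free part of $\vartheta\otimes\vartheta$. The squared norm of the Weyl tensor of $\mathbf g$ is $C\rho^{2n}(1+O(\rho))$, with $C\ne0$.

The field $Z$ is a conformal Killing vector of $\hat{\mathbf g}$. It therefore satisfies a linear transport system with smooth coefficients, and extends smoothly to $\rho=0$. It preserves the norm of the Weyl tensor of $\mathbf g$, which forces $Z(\rho)=O(\rho^2)$.

Hence $Z$ restricts to a Killing vector $Z_0$ of the boundary metric. Since $Z$ preserves the Weyl tensor, $Z_0$ preserves the trace-free part of $\vartheta\otimes\vartheta$. Thus $[Z_0,\xi_0]=0$.

The conformal algebra of $\mathbb R\times S^{n-1}\cong\mathbb R^n\setminus\{0\}$ is the sum of $\mathbb R\partial_t\oplus\mathfrak{so}(n)$, the translations and the special conformal transformations. On the last two summands $\operatorname{ad}\xi_0$ has eigenvalues with real part $\pm1$. Consequently $Z_0=\tau\partial_t+R\hat y$, with $[R,A]=0$.

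The conformal Killing vector $Z-\tau\partial_t-Ry$ then vanishes on the non-null hypersurface $\rho=0$, and so vanishes identically. ∎
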